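# On the absence of shocks for the von Neumann–Richtmyer equations of gas dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1950 von Neumann and Richtmyer added a quadratic pseudo-viscosity to the equations of an ideal gas. They required that the new system have solutions without discontinuities, and verified this for steady waves. We prove it for periodic data of arbitrary size and every adiabatic exponent $\gamma>1$. If the initial density and internal energy are bounded above and away from zero and the initial velocity is Lipschitz, there is a unique global solution. It creates neither a discontinuity nor a vacuum, obeys time-independent bounds, and converges to a state of rest with constant pressure, in the frame of the mean velocity. Global well-posedness also holds for a family of power-law viscosities that contains every shear-thickening power-law ideal gas without heat conduction.

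## 1. Introduction

We study an ideal gas without heat conduction, written in the Lagrangian mass coordinate $x\in\mathbb T=\mathbb R/\mathbb Z$:

$$
\begin{cases}
\partial_t v=\partial_x u,\\
\partial_t u+\partial_x(p+q)=0,\\
\partial_t e+(p+q)\,\partial_x u=0.
\end{cases}\tag{1.1}
$$

The unknowns are the specific volume $v$, the velocity $u$ and the internal energy $e$. The pressure $p$ and the viscous pressure $q$ are given by

$$
p=(\gamma-1)\frac ev,\qquad q=-\frac{\Lambda(\partial_xu)}{v^m},\qquad \Lambda(s)=c_q|s|^{n-1}s,\tag{1.2}
$$

where $\gamma>1$, $c_q>0$, $n>1$ and $1\le m\le n$. We call $P=p+q$ the total pressure. The initial data are measurable and satisfy

$$
B^{-1}\le v_0,\,e_0\le B,\qquad \|u_0\|_{W^{1,\infty}}\le B,\tag{1.3}
$$

for an arbitrary $B\ge1$. Two choices of $(n,m)$ are of particular interest.

### 1.1. The von Neumann–Richtmyer equations

For $n=2$ and $m=1$ we have

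$$
q=-\frac{c_q}{v}\,|\partial_xu|\,\partial_xu ,
$$

and (1.1) is the system of [13], from which shock-capturing methods originate; see [12, 16] for their history. Von Neumann and Richtmyer list four requirements on $q$. The first is that the three equations must possess solutions without discontinuities. To check it they compute a steady plane wave, in which the shock is replaced by half a period of a sine function.

This computation does not cover interactions of strong waves, nor waves crossing a nonuniform gas. For such flows the question is a large-data regularity problem. The system has no diffusion in $v$ or $e$, and its diffusion in $u$ vanishes wherever $\partial_xu=0$.

### 1.2. Shear-thickening gases

If $y$ is the Eulerian coordinate, then $\partial_y=v^{-1}\partial_x$. The choice $m=n$ therefore gives the power-law stress $c_q|\partial_yu|^{n-1}\partial_yu$. In this case (1.1) describes a compressible shear-thickening fluid, with viscous heating included.

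### 1.3. Known density estimates

*Time integral of the stress.* For a Newtonian gas, $n=m=1$, one has $q=-c_q\partial_t\log v$. The momentum equation controls $\int P\,dt$, which leads to the density bound of Kazhikhov and Shelukhin [8]. A version of this argument survives when $m=n$; see [1, 2]. For the von Neumann–Richtmyer equations, however, $q=4c_q|\partial_t\sqrt v|^2$ in compression. A bound on $\int q\,dt$ then does not keep $v$ away from zero.

*Maximum principle for the stress.* In one dimension $-P$ solves a parabolic equation. This was exploited for barotropic Newtonian flows by Constantin, Drivas, Nguyen and Pasqualotto [3], who call $-P$ the active potential, and for barotropic power-law flows by Bresch, Burtea and Szlenk [2]. It bounds $P$ from below. The reaction term has the wrong sign for an upper bound, which is what is needed to exclude shocks.

### 1.4. The upper bound on the total pressure

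We use the maximum principle twice. First, the lower bound on $P$ and the conservation laws bound the total variation of $u$. Second, the growth of entropy limits the speed at which $\max P$ can increase. If $\max P$ reaches a large value $M$, it has exceeded $M/2$ for a time at least of order $M^{-\beta}$, where

$$
\beta=\frac1n+\frac{n-m}{n\gamma}<1.\tag{1.4}
$$

Meanwhile $\min P$ stays bounded, so $\iint|\partial_xP|^2\,dx\,dt\gtrsim M^{2-\beta}$ over this time interval. An exact identity bounds the same integral by $CM$. Hence $M$ cannot be large.

This estimate leads to Theorem 4.1: for all data (1.3), system (1.1) has a unique global solution, and no discontinuity is ever created. For the von Neumann–Richtmyer equations, Theorem 4.4 adds that

$$
0<c\le v,\,e\le C,\qquad |\partial_xu|\le C\qquad\text{on }\mathbb T\times[0,\infty),
$$

and that the solution converges uniformly as $t\to\infty$.

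### State of the art

The pseudo-viscosity method has been analysed for scalar conservation laws by Raviart [15] and by Marcati and Natalini [11]. For a Newtonian gas without heat conduction, global well-posedness with large data was proved by J. Li [9].

For shear-thickening fluids the closest work is [2]. It constructs global weak solutions of the barotropic system with $m=n$ on the torus, in order to study the limit $n\to\infty$. An extension to the line is given in [10]. Fang, Wang and Zang [5] treat a shear-thinning gas with nonlinear heat conduction. None of these results applies to (1.1)–(1.2). To our knowledge, the requirement of [13] has not previously been established for general large data.

### Organization of the paper

In Section 2 we bound the total pressure for a staggered semi-discrete approximation of (1.1), uniformly in the mesh size. Section 3 contains the large-time estimates for $(n,m)=(2,1)$. In Section 4 we pass to the limit and prove the two theorems.

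## 2. A priori estimates

**Notation and conventions.** The positive constants $c,C$ depend only on $B,\gamma,n,m,c_q$, while $C_T$ may also depend on $T$. None of them depends on the mesh size. We write $f\simeq g$ if $cg\le f\le Cg$. An integral without limits is taken over $x\in\mathbb T$, and a dot denotes $\partial_t$.

### 2.1. The staggered scheme

We discretize in space on the grid of [13] and keep time continuous. Lagrangian difference approximations have long been used to construct Newtonian flows; see for instance [6].

Let $h=1/N$ with $N\ge2$. For $j\in\mathbb Z/N\mathbb Z$, attach $u_j$ to the node $jh$ and $v_j,e_j$ to the cell $[jh,(j+1)h)$. Set $w_j=(u_{j+1}-u_j)/h$, and define $p_j,q_j,P_j$ by (1.2) with $w_j$ in place of $\partial_xu$. The scheme is

$$
\dot v_j=w_j,\qquad \dot u_j=-\frac{P_j-P_{j-1}}h,\qquad \dot e_j=-P_jw_j.\tag{2.1}
$$

Its initial values are the cell averages of $v_0,e_0$ and the nodal values of $u_0$. Since $\Lambda\in C^1$, there is a unique maximal solution with $v_j,e_j>0$. Throughout Sections 2 and 3 we work with this solution, and we regard cell quantities as step functions of $x$.

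We use three further interpolants:

- $u$ is continuous and piecewise linear with nodal values $u_j$;
- $\tilde u$ equals $u_j$ on $[(j-\frac12)h,(j+\frac12)h)$;
- $\hat P$ is continuous and piecewise linear with values $P_j$ at the cell centres.

Then $\partial_xu=w$ and $\partial_t\tilde u=-\partial_x\hat P$. With $Y=\|\partial_x\hat P\|_{L^2}^2$, we have

$$
\max P-\min P\le\sqrt Y,\qquad \|\hat P-P\|_{L^2}\le h\sqrt Y,\qquad \|\tilde u-u\|_{L^\infty}\le h\|w\|_{L^\infty}.\tag{2.2}
$$

Let $\Delta_h$ be the three-point Laplacian, so that $\dot w=-\Delta_hP$. Summation by parts shows that $\int v$, $\int\tilde u$ and $\int(e+\frac12\tilde u^2)$ are constant, and that

$$
Y=\int P\dot w,\qquad \frac12\dot Y=\int\dot P\dot w.\tag{2.3}
$$

Put $K=pv^\gamma$ and $a=v^{-m}\Lambda'(w)\ge0$. Differentiating (1.2) and using $qw\le0$, we obtain

$$
\dot p=-\frac wv\big(\gamma p+(\gamma-1)q\big),\qquad \dot q=-a\dot w-m\frac{qw}v,\qquad \dot K=(\gamma-1)v^{\gamma-1}|qw|.\tag{2.4}
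$$

The sum of the first two equations is

$$
\dot P=a\,\Delta_hP-\frac wv\big(\gamma P+(m-1)q\big).\tag{2.5}
$$

The third gives

$$
K\ge c,\qquad\text{and hence}\qquad \frac1v\le Cp^{1/\gamma}.\tag{2.6}
$$

Finally, $aw=-nq$, so that $\partial_t(qw)=(n+1)q\dot w-mqw^2/v$. Inserting this and $p\dot w=\partial_t(pw)-\dot pw$ into (2.3) yields

$$
Y=\frac{d}{dt}\int\Big(p+\frac q{n+1}\Big)w+\int\frac{w^2}v\Big(\gamma p+\Big(\gamma-1+\frac m{n+1}\Big)q\Big).\tag{2.7}
$$

This identity corresponds to testing the momentum equation with the acceleration, as in [7, 2].

### 2.2. The total pressure

Fix $M_0\ge1$, depending only on $B$ and the parameters, such that $p\le M_0$ and $|P|\le M_0$ at $t=0$. The functions $\max P$ and $\min P$ are locally Lipschitz in time. At almost every time, their derivatives equal $\dot P$ in a cell where the extremum is attained.

**Proposition 2.1.** *On the maximal interval of existence,*

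$$
P\ge-M_0,\qquad \int|w|\le C,\qquad |u|\le C,\qquad \min P\le C_1,\tag{2.8}
$$

*where $C_1$ depends only on $B$ and the parameters.*

*Proof.* At a negative minimum of $P$ we have $q=P-p<0$, and hence $w>0$. Since $m\ge1$, both terms on the right of (2.5) are nonnegative there. This proves $P\ge-M_0$.

In a cell with $w>0$, it follows that

$$
c_qw^n=v^m(p-P)\le(\gamma-1)e\,v^{m-1}+M_0v^m\le C(1+e+v)^n,
$$

because $1\le m\le n$. Thus $w_+\le C(1+e+v)$. Since $\int w=0$, the conservation laws give $\int|w|=2\int w_+\le C$. The mean of $u$ is constant, so $u$ is bounded as well.

Since $\int(|w|+e)\le C$, at each time some cell satisfies $|w|+e\le C$. In that cell $(\gamma-1)e\,v^{\gamma-1}=K\ge c$ implies $v\ge c$. Therefore $p+|q|\le C$ there, which bounds $\min P$. $\square$

The next proposition is the main estimate.

**Proposition 2.2.** *The solution of (2.1) is global, and for all $t\ge0$,*

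$$
p+|q|+\frac1v+\frac{|w|}v\le C,\qquad v+\frac1p\le C\exp(Ct).\tag{2.9}
$$

*Proof.* Let $M\ge\max\{2\gamma M_0,4C_1\}$, and consider an interval $[0,t_1]$ on which $P\le M$. The constants below do not depend on $M$ or $t_1$.

If $p>M$ in some cell, then $q<0$ and $w>0$ there. Moreover,

$$
\gamma p+(\gamma-1)q=p+(\gamma-1)P>M-(\gamma-1)M_0>0,
$$

so $\dot p<0$ by (2.4). It follows that $p\le M$ on $[0,t_1]$, and then $|q|\le2M$. By (2.6),

$$
\frac{|w|}v=\Big(\frac{|q|}{c_q}\Big)^{1/n}v^{-(n-m)/n}\le CM^\beta,\tag{2.10}
$$

with $\beta$ as in (1.4). Here $\beta<1$ because $n-m\le n-1<\gamma(n-1)$. Evaluating (2.5) at a maximum of $P$, we find a constant $C_2$ such that

$$
\frac d{dt}\max P\le C_2M^{1+\beta}\qquad\text{a.e. on }[0,t_1].\tag{2.11}
$$

Suppose now that $\max P(t_1)=M$, and set $\tau=(2C_2M^\beta)^{-1}$. Since $\max P(0)\le M/2$, inequality (2.11) shows that $t_1\ge\tau$ and that $\max P\ge M/2$ on $[t_1-\tau,t_1]$. On the other hand, $\min P\le M/4$ by (2.8). Hence (2.2) gives $Y\ge M^2/16$ on this interval.

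We integrate (2.7) over $[t_1-\tau,t_1]$. The bound $\int|w|\le C$ and (2.10) yield

$$
\frac{M^2\tau}{16}\le\int_{t_1-\tau}^{t_1}Y\,dt\le CM+CM^{1+\beta}\tau\le CM.
$$

Thus $M^{1-\beta}\le C$. If we fix $M$ so large that this fails, then $\max P$ never reaches $M$.

The bounds on $p$, $q$, $1/v$ and $w/v$ therefore hold on the whole maximal interval. The second estimate in (2.9) follows from $\partial_t\log v=w/v$ and (2.6). On bounded time intervals the solution stays in a compact subset of $\{v_j,e_j>0\}$, so it is global. $\square$

In particular, $v^{\pm1}$, $e^{\pm1}$ and $|w|$ are bounded by $C_T$ on $[0,T]$. We now show that the total pressure is smoothed instantly.

**Proposition 2.3.** *For every $T>0$,*

$$
\int_0^TY\,dt+\sup_{0<t\le T}tY(t)\le C_T.\tag{2.12}
$$

*Proof.* The bound on the integral follows from (2.7) and (2.9). For the second term, define

$$
\Psi(v,p,w)=\frac{\gamma pw^2}{2v}-\frac{\gamma+m-1}{n+2}\,\frac{w^2\Lambda(w)}{v^{m+1}}.
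$$

Equation (2.5) then reads $\dot P=-a\dot w-\partial_w\Psi$. By (2.3),

$$
\frac d{dt}\Big(\frac12Y+\int\Psi\Big)=-\int a\dot w^2+\int\big(\dot v\,\partial_v\Psi+\dot p\,\partial_p\Psi\big)\le C_T.
$$

Since $|\Psi|\le C_T$, we get $Y(t)\le Y(s)+C_T$ for $0<s<t\le T$. Averaging over $s\in(0,t)$ completes the proof. $\square$

## 3. Uniform estimates for the von Neumann–Richtmyer equations

In this section $n=2$, $m=1$ and $\int v_0=1$. The bounds (2.9) still allow a thin layer of gas to be heated and rarefied without limit as $t\to\infty$. To exclude this, we first bound the pressure from below and then bound the entropy gained by each particle.

Set

$$
r=p^{1/\gamma},\qquad \kappa=K^{1/\gamma}=rv,\qquad \mathcal D=\int|qw|.
$$

From (2.4) and $|q|=c_qw^2/v$ we have

$$
\dot\kappa=\frac{\gamma-1}\gamma\,r^{1-\gamma}|qw|,\qquad |qw|=\frac{c_q|w|^3}v=c_q^{-1/2}|q|^{3/2}v^{1/2}.\tag{3.1}
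$$

As $r\le C$, we have $\dot\kappa\ge c|qw|$ and $\int\kappa\le C$. Together with Hölder's inequality, (2.8) and (2.9), this gives

$$
\int_0^\infty\mathcal D\,dt\le C,\qquad \mathcal D\le C,\qquad \int|w|\le C\mathcal D^{1/3},\qquad \int|q|\le C\mathcal D^{2/3}.\tag{3.2}
$$

### 3.1. Lower bound on the pressure

**Proposition 3.1.** *For $1\le s<t$,*

$$
\int_s^tY\,dt'\le C\int_{s-1}^{t+1}\mathcal D^{2/3}\,dt'.\tag{3.3}
$$

*Moreover, $p\ge c$ on $\mathbb T\times[0,\infty)$.*

*Proof.* The last integral in (2.7) is at most $C\int|q|\le C\mathcal D^{2/3}$. The quantity differentiated in (2.7) is $J=\int Pw+\frac23\mathcal D$. Since $\int w=0$, it satisfies $|J|\le C\sqrt Y\mathcal D^{1/3}+\mathcal D$.

Let $\chi(t')$ be the continuous piecewise linear cutoff equal to $1$ on $[s,t]$ and to $0$ outside $[s-1,t+1]$. Multiplying (2.7) by $\chi^2$ and integrating by parts, we find

$$
\int_0^\infty\chi^2Y\,dt'\le C\int_0^\infty\chi\big(\sqrt Y\mathcal D^{1/3}+\mathcal D^{2/3}\big)\,dt'.
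$$

Young's inequality gives (3.3).

By (2.6) and Jensen's inequality, $\int p\ge c\int v^{-\gamma}\ge2c_1$ for some $c_1>0$. Therefore

$$
\min P\ge\int P-\sqrt Y\ge2c_1-C\mathcal D^{2/3}-\sqrt Y.
$$

For integers $k\ge2$, let $d_k=\int_{k-2}^{k+1}\mathcal D\,dt$. By (3.3) there is $\eta>0$ such that, if $d_k\le\eta$, then $\min P\ge c_1$ at some time in $[k-1,k]$.

While $\min P$ is positive, (2.5) and (2.9) give $\frac d{dt}\min P\ge-C\min P$. Hence $d_k\le\eta$ implies $\min P\ge c_0$ on $[k,k+1]$, for a fixed $c_0>0$. Since $\sum_kd_k\le C$, at most $C/\eta$ indices have $d_k>\eta$. The set

$$
Z=\{t\ge0:\ \min P(t)<c_0\}
$$

thus has measure $|Z|\le C$.

We conclude by the argument used for the density in [14, Proposition 3.2]. By (2.4), $\partial_t\log p\ge-\gamma w/v\ge-C$ at all times. If $t\notin Z$ and $p<c_0$ in a cell, then $q>0$ and $w<0$ there, so $p$ increases. Consequently

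$$
\partial_t\log\min\{p,c_0\}\ge-C\,\mathbf 1_Z(t)
$$

almost everywhere. Integration in time gives $p\ge c$. $\square$

### 3.2. Absence of vacuum and decay

We now have $p\simeq1$, and so $v\simeq e\simeq\kappa$. Define

$$
\bar r=\int\kappa=\int rv,\qquad \bar p=\bar r^{\gamma},\qquad \bar u=\int\tilde u,\qquad p_\infty=(\gamma-1)\int\Big(e+\frac12(\tilde u-\bar u)^2\Big).
$$

The last two quantities are constant in time. We also have $\bar p\simeq1$ and, by (3.1), $\frac d{dt}\bar p\simeq\mathcal D$.

The distance of a cell from the pressure $\bar p$ is measured by

$$
R=e+\bar pv-\frac\gamma{\gamma-1}\bar r^{\gamma-1}\kappa
=\frac v{\gamma-1}\big(r^\gamma-\bar r^\gamma-\gamma\bar r^{\gamma-1}(r-\bar r)\big)\simeq(p-\bar p)^2v.
$$

Since $\int R=\int e-\bar p/(\gamma-1)$, the relative energy satisfies

$$
\mathcal E:=\int\Big(R+\frac12(\tilde u-\bar u)^2\Big)=\frac{p_\infty-\bar p}{\gamma-1},\qquad \dot{\mathcal E}\le-c\mathcal D.\tag{3.4}
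$$

**Proposition 3.2.** *For all $0\le t<t'$,*

$$
v+e+|w|\le C,\qquad \mathcal E(t)+\int\big(\kappa(t')-\kappa(t)\big)\le\frac C{(1+t)^2},\tag{3.5}
$$

*and in every cell,*

$$
|p(t)-p_\infty|^2+\kappa(t')-\kappa(t)\le\frac C{(1+t)^{1/2}}.\tag{3.6}
$$

*Proof.* Write $S=\max\sqrt\kappa$ and $\omega=\max|P-\bar p|$.

We have $\int(r-\bar r)v=0$ and $r-\bar r=\phi\,(p-\bar p)$ with $\phi\simeq1$. Thus $\bar p$ is the average of $p=P-q$ with weight $\phi v$, and

$$
\omega\le\sqrt Y+C\int|q|v.
$$

By (3.1), $\int|q|^{3/2}v\le CS\mathcal D$. Jensen's inequality for the probability measure $v\,dx$ and the bound $|q|\le C$ then give

$$
\omega^{3/2}\le C\big(Y^{3/4}+S\mathcal D\big),\qquad \omega^2+\int q^2v\le C\big(Y+S\mathcal D\big).\tag{3.7}
$$

*Step 1: entropy of a single cell.* The function $F=e+\bar pv$ satisfies $F\simeq\kappa$ and $\dot F=(\bar p-P)w+v\frac d{dt}\bar p$. By (3.1), $\partial_t\sqrt\kappa\simeq|q|^{3/2}$. For any $\varepsilon>0$, Young's inequality yields

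$$
\partial_t\sqrt F\le C\omega|q|^{1/2}+CS\mathcal D\le\varepsilon\,\partial_t\sqrt\kappa+C_\varepsilon\big(Y^{3/4}+S\mathcal D\big).
$$

Choose $\varepsilon$ so small that $\sqrt F\ge2\varepsilon\sqrt\kappa$. Integrating in time and taking the maximum over the cells, we obtain

$$
S(t)\le C+C\int_0^t\big(Y^{3/4}+S\mathcal D\big)\,ds.
$$

Since $\mathcal D$ is integrable, Gronwall's lemma gives

$$
S(t)\le C+C\int_0^tY^{3/4}\,ds.\tag{3.8}
$$

By (2.12), (3.2) and (3.3), $\int_0^tY\,ds\le C(1+t)^{1/3}$. Hölder's inequality in (3.8) now gives the preliminary bound $S(t)\le C(1+t)^{1/2}$.

*Step 2: decay of the relative energy.* We have $|\tilde u-\bar u|\le\int|w|$ and $|p-\bar p|\le\omega+|q|$. By (3.2) and (3.7),

$$
\mathcal E\le C\big(\mathcal D^{2/3}+Y+S\mathcal D\big).
$$

Let $T\ge4$ and integrate this over $[T+1,2T-1]$. We use (3.3), the preliminary bound on $S$, the monotonicity of $\mathcal E$, and the inequality $\int_T^\infty\mathcal D\,dt\le C\mathcal E(T)$ from (3.4). The result is

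$$
T\,\mathcal E(2T)\le CT^{1/3}\mathcal E(T)^{2/3}+CT^{1/2}\mathcal E(T).
$$

For $b_k=4^k\mathcal E(2^k)$ with $k\ge2$, this reads

$$
b_{k+1}\le Cb_k^{2/3}+C2^{-k/2}b_k.
$$

Beyond a fixed index it implies $b_{k+1}\le\frac12b_k+C$. Since $b_2\le C$, the sequence is bounded. Hence

$$
\mathcal E(t)+\int_t^\infty\mathcal D\,ds\le C(1+t)^{-2}.
$$

In view of (3.1), this proves the second estimate in (3.5).

*Step 3: uniform bounds.* For $T\ge2$, Step 2 and (3.3) give $\int_T^{2T}Y\,dt\le C/T$. Therefore $\int_T^{2T}Y^{3/4}\,dt\le CT^{-1/2}$. Summing over dyadic intervals and using (2.12) near $t=0$, we find

$$
\int_t^\infty\big(Y^{3/4}+\mathcal D\big)\,ds\le C(1+t)^{-1/2}.\tag{3.9}
$$

Now (3.8) gives $S\le C$. Thus $v$, $e$ and $w^2=|q|v/c_q$ are bounded, and (3.5) is proved.

*Step 4: pointwise decay.* By (3.1),

$$
\dot R=(\bar p-P)w-\Big(\frac{\bar r}r\Big)^{\gamma-1}|qw|+\Big(v-\frac\kappa{\bar r}\Big)\frac{d\bar p}{dt}\le-c|q|^{3/2}+C\big(\omega^{3/2}+\mathcal D\big).
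$$

Since $q$, $\omega$ and $v$ are bounded, $R+\dot\kappa\le C(|q|^{3/2}+\omega^{3/2})$. With (3.7), this gives

$$
\dot R+cR+c\dot\kappa\le C\big(Y^{3/4}+\mathcal D\big).
$$

Gronwall's lemma on $[t/2,t]$ and (3.9) yield $R(t)\le C(1+t)^{-1/2}$. Integration over $[t,t']$ then gives the same bound for $\kappa(t')-\kappa(t)$. Finally $p_\infty-\bar p=(\gamma-1)\mathcal E$, and (3.6) follows. $\square$

## 4. Global well-posedness

From now on, solutions of the scheme carry a superscript $h$. By a *bounded solution* of (1.1) we mean a distributional solution such that, for every $T>0$,

$$
v,u,e\in C([0,T];L^2(\mathbb T)),\qquad v,e>0,\qquad v^{\pm1},\ e^{\pm1},\ \partial_xu\in L^\infty(\mathbb T\times(0,T)).
$$

For such a solution, $v$ and $e$ are Lipschitz in time for almost every $x$.

### 4.1. Power-law viscosities

**Theorem 4.1.** *Let $\gamma>1$, $c_q>0$, $n>1$ and $1\le m\le n$. For all data satisfying (1.3), system (1.1)–(1.2) has a unique global bounded solution. It has the following properties for every $T>0$.*

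*(i) The bounds (2.9) hold with $w=\partial_xu$, and $|u|\le C$.*

*(ii) The velocity is continuous on $\mathbb T\times[0,\infty)$, and the total pressure is continuous on $\mathbb T\times(0,\infty)$. Moreover,*

$$
\int_0^T\|\partial_xP\|_{L^2}^2\,dt+\sup_{0<t\le T}t\,\|\partial_xP(t)\|_{L^2}^2\le C_T.
$$

*(iii) For $x,x'$ outside a null set and $t\le T$,*

$$
|(v,e)(x,t)-(v,e)(x',t)|\le C_T\Big(|(v_0,e_0)(x)-(v_0,e_0)(x')|+|x-x'|^{1/4}\Big).\tag{4.1}
$$

*In particular, if $v_0$ and $e_0$ are continuous, then $v,u,e,p$ are continuous for $t\ge0$, and $\partial_xu,q$ are continuous for $t>0$.*

*(iv) On the set of data (1.3), the solution map is Lipschitz from $L^2$ to $C([0,T];L^2)$. If $v_0,e_0\in H^1$, then $v,e\in L^\infty(0,T;H^1)$.*

*(v) The solutions of (2.1) converge to $(v,u,e)$ in $C([0,T];L^2)$. If $v_0,e_0$ have bounded variation, the error is $O(h^{1/2})$.*

**Remark 4.2.** We comment on the scope of the theorem.

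1. For $(n,m)=(2,1)$, part (iii) is the first requirement of [13]. Jumps already present in $v_0,e_0$ may persist as contact discontinuities, across which $u$ and $P$ are continuous.
2. By uniqueness, the solution keeps $v,e$ even and $u$ odd if the data have this symmetry. The theorem therefore covers a tube closed by two rigid walls, including shock-tube data of any strength.
3. The constants depend on $c_q$, and we make no claim about the limit $c_q\to0$. We also do not treat the later variant in which $q$ is set to zero in expansion. The proof of Proposition 2.1 uses the original two-sided form of $q$.

Since the viscosity degenerates, it cannot absorb the pressure term in a difference estimate. As in the $L^2$ theory of the Euler equations [4], we cancel that term by symmetrizing. The viscosity is needed only for terms that themselves contain $\Lambda$.

**Proposition 4.3.** *For $i=1,2$, let $v_i,e_i$ be positive Lipschitz functions on $[0,T]$ with $\dot v_i=w_i$ and $\dot e_i=-P_iw_i$, where $P_i$ is computed from $(v_i,e_i,w_i)$ by (1.2). Assume that $v_i^{\pm1},e_i^{\pm1},|w_i|\le A$. Write $\delta f=f_1-f_2$ and*

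$$
\mathcal Q=\frac{v_1}{2\gamma p_1}(\delta p)^2+\frac12(\delta K)^2.
$$

*Then $\mathcal Q\simeq(\delta v)^2+(\delta e)^2$, and almost everywhere*

$$
\dot{\mathcal Q}+c|\delta w|^{n+1}\le C\mathcal Q-\delta P\,\delta w.\tag{4.2}
$$

*The constants here depend only on $A$ and the parameters.*

*Proof.* The first claim holds because $(v,e)\mapsto(p,K)$ is a diffeomorphism of $(0,\infty)^2$.

Let $\lambda=\Lambda(w_1)-\Lambda(w_2)$. It has the sign of $\delta w$, and $|\lambda|\simeq(|w_1|+|w_2|)^{n-1}|\delta w|$. Hence

$$
\lambda\,\delta w\ge c\big(\lambda^2+|\delta w|^{n+1}\big),\qquad |\Lambda(w_2)\,\delta w|+\big|\delta\big(w\Lambda(w)\big)\big|\le C|\lambda|.\tag{4.3}
$$

The equations for $p$ and $K$ in (2.4) hold for both solutions. Subtracting them and using (4.3), we get

$$
\Big|\partial_t\delta p+\frac{\gamma p_1}{v_1}\delta w\Big|+|\partial_t\delta K|\le C\big(\sqrt{\mathcal Q}+|\lambda|\big).
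$$

The weight $v_1/p_1$ has a bounded time derivative, so

$$
\dot{\mathcal Q}\le-\delta p\,\delta w+C\mathcal Q+C|\lambda|\sqrt{\mathcal Q}.
$$

Now $-\delta p=\delta q-\delta P$, and by (4.3),

$$
\delta q\,\delta w=-v_1^{-m}\lambda\,\delta w-\delta(v^{-m})\,\Lambda(w_2)\,\delta w\le-c\big(\lambda^2+|\delta w|^{n+1}\big)+C|\lambda|\sqrt{\mathcal Q}.
$$

Young's inequality gives (4.2). $\square$

*Proof of Theorem 4.1.* **Existence.** Let $\delta$ denote the difference between the solutions of (2.1) with mesh sizes $h$ and $h'$. By (2.2) and (2.9),

$$
\begin{aligned}
\frac12\frac d{dt}\|\delta\tilde u\|_{L^2}^2&=\int\delta\hat P\,\delta w-\int(\delta\tilde u-\delta u)\,\partial_x\delta\hat P\\
&\le\int\delta P\,\delta w+C_T(h+h')\big(\sqrt{Y^h}+\sqrt{Y^{h'}}\big).
\end{aligned}
$$

Proposition 4.3 applies at each $x$. We integrate (4.2) over $\mathbb T$ and add it to this inequality, which cancels the terms $\int\delta P\,\delta w$. Gronwall's lemma and (2.12) give

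$$
\sup_{t\le T}\|\delta(v,u,e)\|_{L^2}^2+\int_0^T\!\!\int|\delta w|^{n+1}\,dt\le C_T\Big(\|\delta(v,u,e)(0)\|_{L^2}^2+h+h'\Big).\tag{4.4}
$$

Thus $(v^h,u^h,e^h)$ converges in $C([0,T];L^2)$ to a limit $(v,u,e)$, and $w^h\to\partial_xu$ in $L^{n+1}(\mathbb T\times(0,T))$. By the uniform bounds, $P^h$ and $\hat P^h$ converge in $L^2(\mathbb T\times(0,T))$ to the total pressure of the limit. We may therefore pass to the limit in

$$
\partial_tv^h=w^h,\qquad \partial_t\tilde u^h=-\partial_x\hat P^h,\qquad \partial_te^h=-P^hw^h.
$$

This produces a bounded solution satisfying (i). If $v_0,e_0$ have bounded variation, their cell averages converge at rate $h^{1/2}$ in $L^2$. Letting $h'\to0$ in (4.4) proves (v).

**Uniqueness and stability.** For two bounded solutions, $\delta u\in L^2(0,T;H^1)$ and $\partial_t\delta u\in L^2(0,T;H^{-1})$. Hence

$$
\frac12\frac d{dt}\|\delta u\|_{L^2}^2=\int\delta P\,\delta w.
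$$

The same argument gives (4.4) without the terms $h+h'$. This proves uniqueness and the Lipschitz dependence in (iv). Comparing a solution with its translates in $x$ gives the $H^1$ bound.

**Continuity.** The velocity is continuous because it belongs to $C([0,T];L^2)\cap L^\infty(0,T;W^{1,\infty})$. In particular $u(t)$ is Lipschitz for every $t$, so (1.2) defines $P(t)$ for every $t$. By (2.12), the integral bound in (ii) holds, and $s\|\partial_xP(s)\|_{L^2}^2\le C_T$ for almost every $s\le T$.

Let $s_k\to t>0$ be times at which this last bound holds. Along a subsequence, $P(s_k)$ converges uniformly and weakly in $H^1$ to some $P_*$. Since $v$ and $p$ are Lipschitz in time with values in $L^\infty$, the functions

$$
\partial_xu(s_k)=\Lambda^{-1}\big(v^m(p-P)\big)(s_k)
$$

converge in $L^\infty$. Their limit must be $\partial_xu(t)$, so $P_*=P(t)$. The bound therefore holds at every $t\in(0,T]$. The same argument now applies to any sequence $s_k\to t$, and shows that $P$ is continuous. This proves (ii).

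Finally, apply Proposition 4.3 to two particles $x$ and $x'$ of the same solution. Then

$$
|\delta P\,\delta w|\le C_T|x-x'|^{1/2}\|\partial_xP\|_{L^2},
$$

and Gronwall's lemma yields $\mathcal Q(t)\le C_T\big(\mathcal Q(0)+|x-x'|^{1/2}\big)$. This is (4.1).

If $v_0,e_0$ are continuous, (4.1) and the Lipschitz bound in time show that $v,e$ have continuous representatives. The continuity of $q=P-p$ and $\partial_xu=\Lambda^{-1}(-v^mq)$ for $t>0$ then follows from (ii). $\square$

### 4.2. The von Neumann–Richtmyer equations

For the original system of [13], neither a discontinuity nor a vacuum can appear even in the limit $t\to\infty$.

**Theorem 4.4.** *Let $n=2$, $m=1$, $\gamma>1$ and $c_q>0$, and assume (1.3). Set*

$$
\bar u=\int u_0,\qquad p_\infty=\frac{\gamma-1}{\int v_0}\int\Big(e_0+\frac12(u_0-\bar u)^2\Big).
$$

*The solution of Theorem 4.1 satisfies*

$$
c\le v,\,e\le C,\qquad |\partial_xu|\le C\qquad\text{a.e. on }\mathbb T\times[0,\infty).
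$$

*Moreover, there is a function $v_\infty$ with $c\le v_\infty\le C$ such that*

$$
\begin{aligned}
\|(v-v_\infty,\ u-\bar u,\ p-p_\infty)(t)\|_{L^2}&\le C(1+t)^{-1},\\
\|(v-v_\infty,\ u-\bar u,\ p-p_\infty)(t)\|_{L^\infty}&\le C(1+t)^{-1/4}.
\end{aligned}
$$

*If $v_0$ and $e_0$ are continuous, so is $v_\infty$.*

*Proof.* For $m=1$ and $L>0$, the map $(v,u,e)(x,t)\mapsto(Lv,u,e)(x,t/L)$ preserves (1.1)–(1.2). We may therefore assume $\int v_0=1$.

The discrete constants $\bar u^h$ and $p_\infty^h$ converge to $\bar u$ and $p_\infty$. By Theorem 4.1(v), the estimates of Propositions 3.1 and 3.2 pass to the limit. This gives the uniform bounds, together with

$$
\|(u-\bar u,\ p-p_\infty)(t)\|_{L^2}\le C(1+t)^{-1},\qquad \|p(t)-p_\infty\|_{L^\infty}\le C(1+t)^{-1/4}.
$$

It also shows that $\kappa=vp^{1/\gamma}$ increases to a limit $\kappa_\infty$, with

$$
\|\kappa_\infty-\kappa(t)\|_{L^1}\le C(1+t)^{-2},\qquad \|\kappa_\infty-\kappa(t)\|_{L^\infty}\le C(1+t)^{-1/2}.
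$$

The estimates for $v$ follow with $v_\infty=\kappa_\infty p_\infty^{-1/\gamma}$. Since $u-\bar u$ has mean zero and is uniformly Lipschitz, $\|u-\bar u\|_{L^\infty}\le C\|u-\bar u\|_{L^2}^{2/3}$, which gives the remaining estimate. For continuous data, $v_\infty$ is a uniform limit of continuous functions. $\square$
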